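\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IS}{\mathcal I_{\mathfrak S}}
\newcommand{\PS}{\mathcal P_{\mathfrak S}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}
\title[Cohen--Macaulay quotients and distributivity]{Cohen--Macaulay quotients of simplicial complexes, $G$-semimatroids and distributivity}
\author{Claude}
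\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F55 (primary), 05E18, 05E45, 13A50, 52C35 (secondary)}

\begin{abstract}
Let an abelian group act translatively on a Cohen--Macaulay simplicial complex of dimension $d-1$. Under a finiteness assumption we attach to the action an explicit integer $\eps$, which measures the failure of distributivity among the relations between the vertex stabilizers of a face. We prove that the quotient poset and the ring of invariants are Cohen--Macaulay in characteristic $0$ and in every characteristic $p>\binom{d-1}{2}$ not dividing $\eps$. The condition $p\nmid\eps$ is optimal among conditions on single faces. The lower bound on $p$ is unnecessary in several cases, but a counterexample with $p=2$ and $d=5$ shows that it cannot be dropped.

For a translative action of any abelian group on a semimatroid, the primes dividing $\eps$ are exactly the characteristics in which the quotient poset of independent sets, or of flats, of some restriction fails to be Cohen--Macaulay. These results sharpen a theorem of D'Al\`i and Delucchi and remove its hypotheses that the action be refined and that the complex come from a semimatroid.
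\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A group action on a simplicial complex is \emph{translative} if no face has two vertices in the same orbit. The orbits of faces then form a simplicial poset, which has a face ring in the sense of Stanley \cite{St}. D'Al\`i and Delucchi \cite[\S 6]{DD} identified this ring with the ring of invariants of the face ring of the complex, even when the complex is infinite. Whether the invariants inherit the Cohen--Macaulay property is therefore a topological question about the quotient.

\subsection{Motivation and context}
For a finite group and a characteristic not dividing its order the answer is positive, see Reiner \cite{Re}. Two theorems of \cite{DD} go further. First, \emph{decoupled} actions of abelian groups preserve the homotopy Cohen--Macaulay property \cite[\S 7]{DD}. Second, for a \emph{refined} action $\mathfrak S$ on a semimatroid, the quotients of the posets of independent sets and of flats are Cohen--Macaulay in characteristic $0$ and in every characteristic not dividing a certain number $\delta_{\mathfrak S}$ \cite[\S 8]{DD}. An example of Pagaria and Paolini \cite[\S 8]{PP} shows that some primes must be excluded. On the other hand, the posets of layers defined by root systems in \cite{DGP} are shellable, although $\delta_{\mathfrak S}$ need not be $1$.

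One may thus ask whether the second theorem needs a matroid at all, and which primes really have to be excluded. Our answers rest on quotients of joins of discrete sets. When each set has two points, the mod $2$ homology of these quotients was computed by Swartz \cite{Sw}. They appear for general finite groups in \cite{SWX}, and the related coset complexes are studied in \cite{Br}.

\subsection{Aim and results}
We consider translative actions of abelian groups that satisfy a finiteness condition (Definition \ref{df:adm}). They include all refined actions on simplicial complexes with finitely many orbits. To each face $\sigma$ we attach an integer $\eps(\sigma)$, computed from the stabilizers of its vertices, and we let $\eps$ be the least common multiple of these numbers. Every prime dividing $\eps$ divides the number $\delta$ of \cite{DD}, but not conversely.

Our main result is Theorem \ref{thm:main}. It implies that the quotient of an \emph{arbitrary} $(d-1)$-dimensional complex that is Cohen--Macaulay in characteristic $p$ is again Cohen--Macaulay in each of the following cases:
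\begin{itemize}
\item $p=0$, or $p\nmid\delta$;
\item $p\nmid\eps$ and $p>\binom{d-1}{2}$;
\item $p\nmid\eps$ and the group acts on each vertex orbit through a cyclic quotient.
\end{itemize}

The condition $p\nmid \eps$ cannot be improved by looking at one face at a time. The quotient of the join of the vertex orbits of $\sigma$ is Cohen--Macaulay if and only if $p\nmid\eps(\sigma)$ (Theorem \ref{thm:local}). The same equivalence holds for \emph{every} balanced Cohen--Macaulay complex whose vertex stabilizers depend only on the colour (Theorem \ref{thm:col}), and this contains the theorem on decoupled actions. These facts suggest that $p\nmid\eps$ should always suffice. We disprove this in characteristic $2$ (Theorem \ref{thm:counter}).

For semimatroids no bound on $p$ is needed. For any translative action of an abelian group, $p\nmid\eps$ holds if and only if the quotient posets of all restrictions are Cohen--Macaulay in characteristic $p$. Moreover, $\eps=1$ if and only if all their independence posets are shellable (Theorem \ref{thm:semi}).

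Two points remain unsettled. We do not know whether Theorem \ref{thm:counter} has an analogue for odd primes $p\le\binom{d-1}{2}$. Also, outside the setting of Theorem \ref{thm:col} an individual quotient may be Cohen--Macaulay although $p\mid\eps$ (Example \ref{ex:PP}), and we do not classify these cases.

\subsection{Application: Abelian arrangements}
For a toric or elliptic arrangement, $\eps$ is computed from the primitive defining characters. It determines the characteristics in which the posets of layers of all subarrangements are Cohen--Macaulay (Corollary \ref{cor:arr}).

\subsection{Structure of the paper}
Section \ref{sec:top} collects topological tools. In Section \ref{sec:rel} we define $\eps$ and treat a single face. Section \ref{sec:CM} deals with arbitrary complexes, and Section \ref{sec:two} contains the counterexample. Semimatroids and arrangements are the subject of Sections \ref{sec:semi} and \ref{sec:arr}.

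\section{Topological and algebraic aspects}\label{sec:top}

\subsection{Depth}
All posets are graded, of finite length, and have a minimum $\hat0$. We write $|x|$ for the rank of $x$ and $\overline P=P\setminus\{\hat 0\}$. Elements of a simplicial poset are called faces, and a simplicial complex is identified with its poset of faces. Homology has coefficients in a field $\kk$ of characteristic $p\geq 0$. In Lemmas \ref{lem:fibre} and \ref{lem:select} we also allow $\kk=\Z$. Set
\[
\depth P:=\min\{|x|+i+1 \mid x\in P,\ \widetilde H_i(P_{>x})\neq0\},
\]
where $\widetilde H_{-1}(\emptyset)=\kk$. If the lower intervals of $P$ are Boolean or geometric lattices, then $\overline P$ is Cohen--Macaulay exactly when $\depth P$ is the length of $P$. We then call $P$ itself Cohen--Macaulay. For a finite simplicial poset, $\depth P$ is the depth of the face ring $\mathcal R(P)$ \cite{Du}.

For a face $y$ of a simplicial poset let $C(P;y)$ be the quotient of the augmented cellular chain complex with basis the faces $\sigma\ge y$, where $\sigma$ has degree $|\sigma|-1$. Its $i$-th homology is $\widetilde H_{i-|y|}(P_{>y})$. Hence
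\begin{equation}\label{eq:depth}
\depth P\ge t\iff\text{every $C(P;y)$ is exact in degrees $<t-1$.}
\end{equation}

The next lemma is a form of Quillen's fibre theorem \cite{Qu,BWW}.

\begin{lem}\label{lem:fibre}
Let $P$ be simplicial and let $f\colon P\to B$ be a rank-preserving poset map. Suppose that each fibre $P_b:=f^{-1}(B_{\le b})$ is Cohen--Macaulay of length $|b|$.
\begin{itemize}
\item[(a)] If $\widetilde H_j(B_{>b})=0$ whenever $b\ne\hat0$ and $|b|+j+1<t$, then $\widetilde H_i(\overline P)\to\widetilde H_i(\overline B)$ is bijective for $i<t-1$ and surjective for $i=t-1$.
\item[(b)] $\depth P=\depth B$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\overline P$ as the homotopy colimit of the $\overline{P_b}$, and filter the mapping cone of $f$ by the rank of the least element of a chain in $\overline B$. In total degree $n$, the first page of the resulting spectral sequence is
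\[
\bigoplus_{b\neq\hat0}\widetilde H_{|b|-1}(\overline{P_b})\otimes\widetilde H_{n-|b|-1}(B_{>b}).
\]
Under the hypothesis of (a) this vanishes for $n<t$, which proves (a).

The map $f$ is onto, and each map $P_{\ge x}\to B_{\ge f(x)}$ satisfies the hypotheses of the lemma. By induction on the length, the minima defining the two depths have the same value $t$ if $\hat0$ is left out. Now (a) gives (b).
\end{proof}

Given a nonempty set $Q_v$ for each vertex $v$ of a simplicial poset $P$, the \emph{inflation} $P\langle Q\rangle$ consists of the pairs $(\sigma,q)$ with $q\in Q_\sigma:=\prod_{v\le\sigma}Q_v$, ordered by restriction. The fibres of its projection to $P$ are joins of discrete sets. Thus inflation does not change the depth.

A \emph{colouring} of a pure simplicial poset of length $d$ is a map from its vertices to $\{1,\dots,d\}$ that is bijective on each facet. We recall the type-selection theorem.

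\begin{lem}\label{lem:select}
If $P$ is coloured and Cohen--Macaulay, then so is the subposet of faces whose colours lie in a given set.
\end{lem}
\begin{proof}
Let $P'$ arise by deleting one colour, and let $y\in P'$. Then $C(P;y)/C(P';y)$ is the direct sum of the $C(P;y')$, where $y'\notin P'$ covers $y$. Apply \eqref{eq:depth} and iterate.
\end{proof}

A finite pure simplicial poset is \emph{shellable} if its facets can be ordered so that, for each facet $F$, the faces of $F$ lying in no earlier facet have a unique minimal element $R(F)$. Shellable posets are homotopy Cohen--Macaulay.

\subsection{Translative actions}
Let $G$ act translatively on a simplicial poset $P$, and write $G_x$ for the stabilizer of $x$. By \cite[\S\S 2.2, 3.1]{DD}, the poset $P/G$ is simplicial, $(P/G)_{\le Gx}\cong P_{\le x}$, and $(P/G)_{\ge Gx}\cong P_{\ge x}/G_x$.

\begin{lem}\label{lem:quot}$\,$
\begin{itemize}
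\item[(a)] If $G$ is finite and $|G|$ is invertible in $\kk$, then $\depth P/G\ge\depth P$.
\item[(b)] If $G$ is abelian, $P$ is homotopy Cohen--Macaulay and $P/G$ is Cohen--Macaulay over $\Z$, then $P/G$ is homotopy Cohen--Macaulay.
\end{itemize}
\end{lem}
\begin{proof}
The complex $C(P/G;Gx)$ consists of the $G_x$-coinvariants of $C(P;x)$, which gives (a). By Armstrong's theorem \cite{Ar}, the quotient of a simply connected complex by a simplicial action has as fundamental group the acting group modulo the subgroup generated by the point stabilizers. So in (b) all links of dimension at least $2$ in $P/G$ have abelian fundamental group, and the Hurewicz theorem applies.
\end{proof}

\section{Relations among stabilizers}\label{sec:rel}

\subsection{The number $\eps$}
Let an abelian group $G$ act translatively on a simplicial poset $P$. For a vertex $v$ set $Q_v:=G/G_v$. For a face $\sigma$ let $\overline G_\sigma$ be the image of $G$ in $Q_\sigma$, and set
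\[
\Gamma_\sigma:=Q_\sigma/\overline G_\sigma,\qquad L_\sigma:=\Hom(\Gamma_\sigma,\Q/\Z).
\]
An element of $L_\sigma$ is a \emph{relation}: a family of characters $\chi_v$ of $G/G_v$, for $v\le\sigma$, with $\sum_v\chi_v=0$ on $G$. For $\tau\le\sigma$ we regard $L_\tau$ as the subgroup of relations supported on $\tau$. These groups depend only on the orbit of $\sigma$.

\begin{defi}\label{df:adm}
The action is \emph{admissible} if $P/G$ and all $\Gamma_\sigma$ are finite, and $G_\sigma=\bigcap_{v\le\sigma}G_v$ for all $\sigma$. In this case we write $L_{<\rho}:=\sum_{\tau<\rho}L_\tau$ and set
\[
\eps(\sigma):=\frac1{|L_\sigma|}\prod_{\rho\le\sigma}[L_\rho:L_{<\rho}],\qquad
\eps:=\operatorname{lcm}\{\eps(\sigma)\mid\sigma\in P\}.
\]
For a prime $p$, the face $\rho$ is \emph{$p$-essential} if $p$ divides $[L_\rho:L_{<\rho}]$.
\end{defi}

\begin{rem}\label{rem:delta}
The condition on $G_\sigma$ is automatic for simplicial complexes. A translative action on a complex of dimension $d-1$ is \emph{$k$-refined} if $G$ is free abelian and each $G_\sigma$ is a direct summand of rank $k(d-|\sigma|)$. Then $\overline G_\sigma$ and $Q_\sigma$ both have rank $k|\sigma|$. So such an action is admissible if it has finitely many orbits.

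The number $\delta$ of \cite{DD} makes sense for every admissible action. It is the least common multiple of the indices $[\overline G_\sigma:\bigoplus_{v\le \sigma}(\overline G_\sigma\cap Q_v)]$. Since $\overline G_\sigma$ projects onto $Q_v$, we have $\delta Q_v\subseteq\overline G_\sigma$, so $\delta$ annihilates $\Gamma_\sigma$. Thus, if $p\nmid\delta$, no face is $p$-essential and $p\nmid\eps$.
\end{rem}

The following lemma shows in particular that $\eps(\sigma)$ is an integer.

\begin{lem}\label{lem:D}
Let $V$ be a finite set and $(F_\tau)_{\tau\subseteq V}$ an increasing family of subgroups of a finite abelian group $F_V$. Then $e(V):=|F_V|^{-1}\prod_{\rho\subseteq V}[F_\rho:F_{<\rho}]$ is an integer, and it is divisible by $e(V')$ for $V'\subseteq V$. It equals $1$ if and only if
\begin{equation}\tag{D}\label{eq:D}
F_\rho\cap\sum_{\tau\not\supseteq\rho}F_\tau=F_{<\rho}\qquad\text{for all }\rho\subseteq V.
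\end{equation}
\end{lem}
\begin{proof}
List the subsets as $\rho_1,\rho_2,\dots$ in an order refining inclusion, and let $F^j=\sum_{i\le j}F_{\rho_i}$. Since $F^j/F^{j-1}\cong F_{\rho_j}/(F_{\rho_j}\cap F^{j-1})$, we have
\[
e(V)=\prod_j[F_{\rho_j}\cap F^{j-1}:F_{<\rho_j}].
\]
The list may begin with the subsets of $V'$, which proves the divisibility. No set listed before $\rho_j$ contains it, so \eqref{eq:D} implies $e(V)=1$. Conversely, any given $\rho$ may be listed right after the sets not containing it.
\end{proof}

Condition \eqref{eq:D} is a distributive law of the kind studied by J\'onsson \cite{Jo}. Since $L_\rho\cap L_\tau=L_{\rho\wedge\tau}$, it holds whenever the $L_\tau$ generate a distributive lattice of subgroups of $L_\sigma$. Notice that $p\nmid\eps(\sigma)$ if and only if the $p$-primary parts of the $L_\tau$, for $\tau\le\sigma$, satisfy \eqref{eq:D}.

\subsection{Local models}
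Let $K$ be a finite simplicial complex with a subgroup $G_v\subseteq G$ for each vertex, such that the groups $\Gamma_\tau$ are finite for $\tau\in K$. Then $G$ acts admissibly on $K\langle Q\rangle$, with quotient
\[
K_\Gamma:=\{(\tau,\gamma)\mid\tau\in K,\ \gamma\in\Gamma_\tau\}.
\]
The \emph{local model} $\Loc(\sigma)$ of a face $\sigma$ is $K_\Gamma$ for the full simplex $K$ on the vertices of $\sigma$.

\begin{prop}\label{prop:shell}
If $K$ is shellable and $\eps=1$, then $K_\Gamma$ is shellable.
\end{prop}
\begin{proof}
Let $Y$ be shellable and $y\neq\hat0$. Attach to $Y$ a second copy of $Y_{\ge y}$ along the same boundary. The result is shellable: append the copies of the facets $F\ge y$ in their original order, and note that the minimal new face of the copy of $F$ is the copy of $R(F)\vee y$.

Now list the nonempty faces of $K$ as $\rho_1,\dots,\rho_s$ in an order refining inclusion, and put
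\begin{equation}\label{eq:filt}
L^j_\tau:=\sum_{i\le j,\ \rho_i\le\tau}L_{\rho_i}.
\end{equation}
Let $Y^j$ be the poset of pairs $(\tau,\phi)$, with $\phi$ a character of $L^j_\tau$, ordered by restriction. Then $Y^0=K$ and $Y^s=K_\Gamma$. If $\tau\not\ge\rho_j$, then $L^j_\tau=L^{j-1}_\tau$. If $\tau\ge\rho_j$, then by \eqref{eq:D} a character of $L^j_\tau$ is a pair of characters of $L^{j-1}_\tau$ and $L_{\rho_j}$ that agree on $L_{<\rho_j}$. Hence $Y^j$ arises from $Y^{j-1}$ by replacing $Y^{j-1}_{\ge y}$ with $[L_{\rho_j}:L_{<\rho_j}]$ copies, for each face $y$ over $\rho_j$.
\end{proof}

\begin{thm}\label{thm:local}
The local model $\Loc(\sigma)$ is Cohen--Macaulay in characteristic $0$. It is Cohen--Macaulay in characteristic $p>0$ if and only if $p\nmid\eps(\sigma)$, and shellable if and only if $\eps(\sigma)=1$.
\end{thm}
\begin{proof}
Suppose that $p=0$ or $p\nmid\eps(\sigma)$. Write $\Gamma_\tau=\Gamma'_\tau\times\Gamma''_\tau$, where $\Gamma'_\tau$ is the $p$-primary part (trivial if $p=0$), and form $\Loc'$ and $\Loc''$ accordingly. The proof of Proposition \ref{prop:shell} shows that $\Loc'(\sigma)$ is shellable. The fibres of $\Loc(\sigma)\to\Loc'(\sigma)$ are the posets $\Loc''(\tau)$. If $E_v$ is the image of $Q_v$ in $\Gamma''_\tau$, then $\Loc''(\tau)$ is the quotient of the join of the sets $E_v$ by the kernel of $\prod_v E_v\to\Gamma''_\tau$. It is Cohen--Macaulay by Lemma \ref{lem:quot}(a). Hence so is $\Loc(\sigma)$, by Lemma \ref{lem:fibre}.

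Conversely, let $\Loc(\sigma)$ be Cohen--Macaulay in characteristic $p>0$. Choose a finite $p$-subgroup $A\subset\Q/\Z$ containing the values of all elements of the $p$-primary part $L'_\sigma$ of $L_\sigma$. Let $F_\tau$ be the group of \emph{all} functions $\Gamma_\tau\to A$, viewed inside $F_\sigma$. The augmented cochain complex of $\Loc(\rho)$ with coefficients in $A$ is $\bigoplus_{\tau\le\rho}F_\tau$. By Lemma \ref{lem:select} it is exact except at the top, where its cohomology is $F_\rho/F_{<\rho}$. Therefore
\[
[F_\rho:F_{<\rho}]=\prod_{\tau\le\rho}|F_\tau|^{(-1)^{|\rho|-|\tau|}}.
\]
The product of these numbers over $\rho\le\sigma$ is $|F_\sigma|$, so the $F_\tau$ satisfy \eqref{eq:D}.

Let $\ell\in L'_\rho\cap\sum_{\tau\not\ge\rho}L'_\tau$. As $L'_\tau\subseteq F_\tau$, it follows that $\ell\in F_{<\rho}$. Every function in $F_{<\rho}$ is invariant under translation by the annihilator of $L_{<\rho}$ in $\Gamma_\sigma$. So the homomorphism $\ell$ vanishes on this annihilator, which means that $\ell\in L_{<\rho}$. Thus the $L'_\tau$ satisfy \eqref{eq:D}, and $p\nmid\eps(\sigma)$. The last assertion now follows from Proposition \ref{prop:shell}.
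\end{proof}

\section{Group actions and the Cohen--Macaulay property}\label{sec:CM}

Say that two faces \emph{cross} if they lie in a common face, share a vertex and are incomparable.

\begin{thm}\label{thm:main}
Let $G$ act admissibly on a simplicial poset $P$ of length $d$, and let $\kk$ have characteristic $p$. Then $\depth P/G\ge\depth P$ in each of the following cases:
\begin{itemize}
\item[(a)] $p=0$;
\item[(b)] $p>0$ and no two $p$-essential faces cross;
\item[(c)] $p\nmid\eps$ and $p>\binom{d-1}2$.
\end{itemize}
In these cases, if $P$ is Cohen--Macaulay then so are $P/G$ and the ring $\mathcal R(P)^G\cong\mathcal R(P/G)$.
\end{thm}

We record a consequence before turning to the proof.

\begin{cor}\label{cor:main}
The conclusion of Theorem \ref{thm:main} holds if $p\nmid\delta$. It also holds if $p\nmid\eps$ and all groups $G/G_v$ are cyclic, as is the case for $1$-refined actions.
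\end{cor}
\begin{proof}
We verify (b). The first case is Remark \ref{rem:delta}. In the second, replace all relation groups by their $p$-primary parts. Let $\rho,\rho'\le\sigma$ be incomparable faces with a common vertex $v$. The finite $p$-subgroups of $\Hom(Q_v,\Q/\Z)$ form a chain. So we may assume that the $v$-component of each element of $L_\rho$ is also the $v$-component of an element of $L_{\rho'}$. Then $L_\rho\subseteq L_{\rho'}+L_{\sigma\setminus v}$, and \eqref{eq:D} gives $L_\rho=L_{<\rho}$. Thus $\rho$ is not $p$-essential.
\end{proof}

\subsection{Changing the group}
Write $X=P/G$, and identify each vertex orbit $v\in X$ with $Q_v$. The faces in an orbit $\sigma\in X$ are determined by their vertices, and they form a coset $S_\sigma\subseteq Q_\sigma$ of $\overline G_\sigma$. Thus
\[
P=\{(\sigma,q)\mid q\in S_\sigma\}\subseteq X\langle Q\rangle .
\]

\begin{lem}\label{lem:red}
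Theorem \ref{thm:main}(a) holds. For $p>0$, we can replace the action by an admissible one with the same quotient $X$, without lowering $\depth P$, so that each $L_\sigma$ is replaced by its $p$-primary part. We can moreover arrange either one of the following:
\begin{itemize}
\item[(i)] $G$ is a finite $p$-group;
\item[(ii)] $G$ and all $Q_v$ are free abelian of finite rank.
\end{itemize}
\end{lem}
\begin{proof}
Let $N_v\subseteq Q_v$ be the common kernel of the $v$-components of all relations. There are finitely many relations, each of finite order, so $N_v$ has finite index. Also $\prod_{v\le\sigma}N_v\subseteq\overline G_\sigma$. Replace $Q_v$ by $Q_v/N_v$, the cosets $S_\sigma$ by their images, and $G$ by its image in $\prod_vQ_v/N_v$. The old poset is an inflation of the new one, so the depth is unchanged. So are $X$ and the groups $\Gamma_\sigma$.

Now $G$ is finite, and Lemma \ref{lem:quot}(a) settles the case $p=0$. For $p>0$, the same lemma lets us pass to the quotient by the prime-to-$p$ part of $G$. This gives (i).

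To obtain (ii) from (i), choose surjections from free abelian groups of finite rank onto the $Q_v$. Replace $G\subseteq\prod_vQ_v$ and the $S_\sigma$ by their preimages. The new poset is an inflation of the old one, with the same $X$ and $\Gamma_\sigma$.
\end{proof}

\subsection{Noncrossing relations}
\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Assume (i) of Lemma \ref{lem:red}, and let $t=\depth P$. Let $\mathcal E$ be the set of $p$-essential faces of $X$. For $\mathcal F\subseteq\mathcal E$, let $P_{\mathcal F}$ consist of the $(\tau,q)\in X\langle Q\rangle$ such that $q|_\rho\in S_\rho$ for all $\rho\in\mathcal F$ with $\rho\le\tau$. Each $L_\tau$ is generated by the $L_\rho$ with $\rho\le\tau$ in $\mathcal E$, so $P_{\mathcal E}=P$. Also $P_\emptyset=X\langle Q\rangle$ has the depth of $X$. It therefore suffices to show that $\depth P_{\mathcal F}\ge t$ implies $\depth P_{\mathcal F'}\ge t$, where $\mathcal F'=\mathcal F\setminus\{\rho\}$ and $\rho$ is maximal in $\mathcal F$.

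Let $\tau\ge\rho$. Each member of $\mathcal F$ below $\tau$ lies below $\rho$ or below $\tau\setminus\rho$. Hence a face over $\tau$ belongs to $P_{\mathcal F}$ if and only if its restrictions to $\rho$ and $\tau\setminus\rho$ do, and likewise for $P_{\mathcal F'}$. The two posets agree over $\tau\setminus\rho$. Call the faces of $P_{\mathcal F'}\setminus P_{\mathcal F}$ \emph{new}. If $z$ is new, then replacing its restriction to $\rho$ by an element of $S_\rho$ gives a face $z_0\in P_{\mathcal F}$ with
\[
C(P_{\mathcal F'};z)\cong C(P_{\mathcal F};z_0).
\]
This complex is exact in degrees $<t-1$.

If $y\in P_{\mathcal F}$, each new face above $y$ lies above a unique minimal such face, namely the join of $y$ with its restriction to $\rho$. So $C(P_{\mathcal F'};y)/C(P_{\mathcal F};y)$ is a direct sum of complexes $C(P_{\mathcal F'};z)$ with $z$ new. We conclude by \eqref{eq:depth}.
\end{proof}

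\subsection{Large primes}
For part (c) we use polynomial differential forms of degree less than $p$, as in tame homotopy theory \cite{CP}. The degrees are controlled by the following uniform statement of Artin--Rees type.

\begin{lem}\label{lem:AR}
Let $G$ be free abelian of finite rank, and let $I$ be the augmentation ideal of $R=\kk G$. Let $C$ be a chain complex of $R$-modules in degrees $\ge-1$, whose terms are direct sums of modules $\kk[G/H]$ with $G/H$ torsion-free. Suppose that $C$ is exact in degrees $\le j$, and let $m\ge1$. If $j\le0$, then $H_j(C/I^mC)=0$. If $j\ge1$, then the map $H_j(C/I^{m+j}C)\to H_j(C/I^mC)$ is zero.
\end{lem}
\begin{proof}
The case $j\le0$ follows from right exactness. Call a module $M$ \emph{$a$-null} if $\Tor^R_q(M,R/I^{m+a})\to\Tor^R_q(M,R/I^m)$ is zero for all $q,m\ge1$.

The module $\kk[G/H]$ is $1$-null. Indeed, choose a basis $g_1,\dots,g_r$ of $G$ such that $g_1,\dots,g_s$ is a basis of $H$, and put $y_i=g_i-1$. Then $\Tor^R_q(\kk[G/H],R/I^{m+1})$ is the Koszul homology of $y_1,\dots,y_s$ on $\kk[y]/(y)^{m+1}$. The Koszul complex on $\kk[y]$ is graded and exact for $q\ge1$. So every class is represented by a cycle whose coefficients have degree $m$, and these vanish modulo $I^m$.

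Let $Z_a\subseteq C_a$ be the cycles, so that $Z_{-1}=C_{-1}$. The exact sequences $0\to Z_a\to C_a\to Z_{a-1}\to0$ show inductively that $Z_a$ is $(a+2)$-null for $a\le j$. Since $Z_{j-1}$ is the cokernel of $C_{j+1}\to C_j$, the group $H_j(C/I^mC)$ is the kernel of $Z_{j-1}/I^mZ_{j-1}\to C_{j-1}/I^mC_{j-1}$. This kernel is naturally a quotient of $\Tor^R_1(Z_{j-2},R/I^m)$, and $Z_{j-2}$ is $j$-null.
\end{proof}

A \emph{sheaf} on $X$ is a covariant functor $\mathcal F$ from the poset $X$ to finite-dimensional $\kk$-vector spaces. We write $H^*(\mathcal F)$ for the cohomology of the complex $\bigoplus_\sigma\mathcal F(\sigma)$, with $\sigma$ in degree $|\sigma|-1$. Let $\kk_\rho$ be the sheaf that is constant with value $\kk$ on $X_{\ge\rho}$ and zero elsewhere. Then $H^*(\kk_\rho)$ is dual to the homology of $C(X;\rho)$. Call finite direct sums of sheaves $\kk_\rho$ \emph{free}. Tensor products of free sheaves are free, because $\kk_\rho\otimes\kk_{\rho'}$ is the sum of the $\kk_\tau$ over the minimal upper bounds $\tau$ of $\rho$ and $\rho'$.

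\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Assume (ii) of Lemma \ref{lem:red}, so that now $\eps=1$. Let $t=\depth P\le d$, and let $W$ be the sheaf $\sigma\mapsto\Hom(\overline G_\sigma,\kk)$.

\smallskip\noindent\emph{1. The sheaf $W$ has a free resolution of length one.}
There are exact sequences, natural in $\sigma$,
\[
0\to\bigoplus_{v\le\sigma}\Hom(Q_v,\Z)\to\Hom(\overline G_\sigma,\Z)\to L_\sigma\to0 .
\]
Define functors $\Z_\rho$ to abelian groups in analogy with $\kk_\rho$. They are projective, and the left-hand term is a sum of them. Filter $L$ as in \eqref{eq:filt}, using the faces of $X$. By \eqref{eq:D}, the successive quotients are $(L_\rho/L_{<\rho})\otimes\Z_\rho$, and each has a resolution of length one by sums of copies of $\Z_\rho$. By the horseshoe lemma, the middle term also has a resolution of length one by finite sums of functors $\Z_\rho$. Its values are torsion-free, so the resolution stays exact after tensoring with $\kk$.

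\smallskip\noindent\emph{2. Cohomology with polynomial coefficients.}
For a sheaf $\mathcal F$ consider the chain complex of $\kk G$-modules
\[
D(\mathcal F):=\bigoplus_{\sigma\in X}\kk[S_\sigma]\otimes\mathcal F(\sigma)^*.
\]
It depends exactly on $\mathcal F$. The complex $D(\kk_\rho)$ is the sum of the $C(P;y)$ for $y$ in the orbit $\rho$, so it is exact in degrees $<t-1$. For $n<p$, the sheaf $\kk_\rho\otimes\bigwedge^nW$ is a direct summand of $\kk_\rho\otimes W^{\otimes n}$, which has a free resolution of length $n$ by Step 1. Hence $D(\kk_\rho\otimes\bigwedge^nW)$ is exact in degrees $<t-1-n$.

Let $\mathcal O_m(\sigma)$ be the dual of $\kk[S_\sigma]/I^{m+1}\kk[S_\sigma]$, with $\mathcal O_m=0$ for $m<0$. The cochain complex of $\mathcal O_m\otimes\mathcal F$ is dual to $D(\mathcal F)/I^{m+1}D(\mathcal F)$. Put $j^+=\max(j,0)$. By Lemma \ref{lem:AR}, for $n<p$ and $j+n<t-1$ the map
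\begin{equation}\label{eq:zero}
H^j\bigl(\kk_\rho\otimes\mathcal O_m\otimes\textstyle\bigwedge^nW\bigr)\to
H^j\bigl(\kk_\rho\otimes\mathcal O_{m+j^+}\otimes\textstyle\bigwedge^nW\bigr)
\end{equation}
is zero.

\smallskip\noindent\emph{3. The de Rham resolution.}
In affine coordinates $S_\sigma\cong\Z^r$, the space $\mathcal O_m(\sigma)$ has as a basis the functions $\prod_i\binom{z_i}{a_i}$ with $\sum a_i\le m$. For $m<p$ it is therefore the space of polynomials of degree $\le m$ over $\kk$. The projections $S_\sigma\to S_\tau$ are affine, so the exterior derivative defines a complex of sheaves
\[
\Omega_m:\quad\mathcal O_m\to\mathcal O_{m-1}\otimes W\to\dots\to\mathcal O_0\otimes\textstyle\bigwedge^mW .
\]
The usual homotopy in the Poincar\'e lemma divides only by $1,\dots,m$. Thus, for $m<p$, the inclusion of the constant sheaf $\Omega_0$ in $\Omega_m$ is a quasi-isomorphism.

\smallskip\noindent\emph{4. Conclusion.}
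Let $\xi\in H^i(\kk_\rho)$ with $i<t-1$. Put $m_0=0$ and $m_{n+1}=m_n+(i-n)^+$. Then $m_n\le\binom{i+1}2\le\binom{d-1}2<p$ for all $n$. We claim that the image of $\xi$ in the hypercohomology of $\kk_\rho\otimes\Omega_{m_n}$ comes from the subcomplex of forms of exterior degree $\ge n$.

This is clear for $n=0$. Given such a class for $n$, the obstruction to passing to $n+1$ lies in $H^{i-n}(\kk_\rho\otimes\mathcal O_{m_n-n}\otimes\bigwedge^nW)$. This group is zero if $n>m_n$. Otherwise $n<p$, and by \eqref{eq:zero} the obstruction vanishes in $\Omega_{m_{n+1}}$. This proves the claim.

For large $n$ the subcomplex is zero, so $\xi=0$ by Step 3. By \eqref{eq:depth}, $\depth X\ge t$.
\end{proof}

\subsection{Coloured actions}
Call an action of a group $G$ on a coloured simplicial poset \emph{coloured} if it preserves colours and there are subgroups $G_1,\dots,G_d$ such that every face with colour set $T$ has stabilizer $\bigcap_{i\in T}G_i$. The $G_i$ are then normal. Let $J$ be the join of the discrete sets $G/G_i$. If $G$ is abelian, $J/G$ is the local model of every facet.

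\begin{thm}\label{thm:col}
For a coloured action of any group $G$ on a Cohen--Macaulay simplicial poset $P$, we have $\depth P/G=\depth J/G$.

Suppose moreover that $G$ is abelian and $J/G$ is finite. Then, in characteristic $p>0$, the quotient $P/G$ is Cohen--Macaulay if and only if $p\nmid\eps$. If $P$ is homotopy Cohen--Macaulay, then $P/G$ is homotopy Cohen--Macaulay if and only if $\eps=1$.
\end{thm}
\begin{proof}
We imitate the usual comparison of two classifying spaces. Let $Y$ be the poset of pairs $(\sigma,q)\in P\times J$ with equal colour sets, modulo the diagonal action. The stabilizer of a face of $P$ with colour set $T$ acts trivially on the part of $J$ with colours in $T$, and vice versa. Hence the fibres of $Y\to P/G$ are the colour-selected subposets of $J$, and those of $Y\to J/G$ are the colour-selected subposets of $P$. Lemmas \ref{lem:select} and \ref{lem:fibre} give $\depth P/G=\depth Y=\depth J/G$, also over $\Z$. The rest follows from Theorem \ref{thm:local} and Lemma \ref{lem:quot}(b).
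\end{proof}

The decoupled actions of \cite[\S 7]{DD} are coloured, with $G=\bigoplus_i H_i$ and $G_i=\bigoplus_{j\ne i}H_j$. For them $J/G$ is a single simplex.

\section{An exception in characteristic two}\label{sec:two}

In this section $\kk=\F_2$.

\begin{thm}\label{thm:counter}
There is a finite $4$-dimensional simplicial complex $\Sigma$, Cohen--Macaulay over $\F_2$, with a translative action of $G=(\Z/2)^4$ such that $\eps=1$ and $H^3(\Sigma/G)\neq0$. In particular, all local models are shellable but $\Sigma/G$ is not Cohen--Macaulay.
\end{thm}

The proof needs two preparations.

\subsection{An action on projective space}
Let $\mathsf Q\subset2T\subset2O$ be the quaternion, binary tetrahedral and binary octahedral groups of unit quaternions, and let $V=\mathsf Q/\{\pm1\}$. Conjugation identifies $2O/\mathsf Q$ with $GL(V)\cong S_3$, and $2T/\mathsf Q$ with the even permutations.

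The convex hull of $2O$ is the disphenoidal $288$-cell, see e.g.\ \cite{KAK}. Its boundary $\widetilde A$ is a simplicial $3$-sphere with $f$-vector $(48,336,576,288)$. Each facet has one pair of vertices in $2T$ and one pair outside. The inner products are $1/2$ within each pair and $1/\sqrt2$ between the pairs. As these are positive, $A:=\widetilde A/\{\pm1\}$ is a simplicial complex triangulating $\RP^3$.

Let $G=V\times V$ act on $A$ by $x\mapsto axb^{-1}$. Let $K\cong S^3$ be the join of the boundaries of two triangles, whose vertices are the even and the odd elements of $S_3$ respectively.

\begin{lem}\label{lem:A}
The action is translative, $A/G=K$, and $\eps=1$. The lifts of elements of $G$ to $\widetilde A$ form a central extension of $G$ with class $x_1x_2+x_3x_4\in H^2(G)$, for a suitable basis $x_1,\dots,x_4$ of $H^1(G)$.
\end{lem}
\begin{proof}
Inner products within a coset of $\mathsf Q$ are $0$ or $\pm1$. So $2O\to S_3$ induces a $G$-invariant simplicial map $A\to K$ that is injective on each face, and the action is translative. The map is onto, since left and right multiplications by $2T$ rotate the two triangles independently.

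The stabilizer of a vertex over $\pi\in GL(V)$ is the graph of $\pi$. Two distinct graphs meet in a line if the permutations have different parity, and in $0$ otherwise. So orbits of vertices have size $4$, orbits of mixed edges have size $8$, and all other orbits of nonempty faces have size $16$. One orbit over each face of $K$ accounts for $(24,168,288,144)$ faces. This is all of $A$, so $A/G=K$.

The four lines attached to the mixed edges of a facet give a basis of $G$, and each vertex stabilizer is spanned by two of them. Each element of the dual basis vanishes on the stabilizers of exactly two vertices, and so gives a relation supported on an edge. For each face $\tau$ of the facet, those of the four relations supported on $\tau$ form a basis of $L_\tau$. Hence $\eps=1$.

The class of the extension is the quadratic form on $G$ given by squaring lifts. It is nondegenerate, being the orthogonal sum of two copies of the form of $\mathsf Q$. It vanishes on each vertex stabilizer, because that subgroup lifts isomorphically to the stabilizer of a vertex of $\widetilde A$. Two vertex stabilizers are complementary, so the form is hyperbolic.
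\end{proof}

\subsection{Thickening}
A simplicial poset of length $r$ is \emph{Buchsbaum} if the link of each nonempty face $y$ is Cohen--Macaulay of length $r-|y|$. Call a map \emph{$n$-connected} if in homology it is bijective below degree $n$ and surjective in degree $n$.

For a finite simplicial poset $Y$ and a finite simplicial complex $B$, let $Y\boxtimes B$ consist of the pairs $(y,f)$, where $y\in Y$ and $f$ maps the vertices of $y$ into a face of $B$. There is an evident map $Y\boxtimes B\to Y\times B$ of geometric realizations.

\begin{lem}\label{lem:thick}
If $Y$ is Buchsbaum of length $r$, then so is $Y\boxtimes B$, and $Y\boxtimes B\to Y\times B$ is $(r-1)$-connected. If $G$ acts translatively on $Y$ and $\widetilde B\to B$ is a principal $G$-covering, the same holds for $(Y\boxtimes\widetilde B)/G\to(Y\times\widetilde B)/G$.
\end{lem}
\begin{proof}
If $B$ is a simplex, the covering is trivial and $Y\boxtimes B$ is an inflation of $Y$. The connectivity then follows from Lemma \ref{lem:fibre}(a). Both sides preserve unions and intersections of subcomplexes of $B$, so the general case follows by induction from the Mayer--Vietoris sequence.

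In both versions, the link of a nonempty face $(y,f)$ is $Y_{\ge y}\boxtimes B_f$, where $B_f$ is the closed star of the image of $f$. As $B_f$ is contractible, the first part shows that this link has no reduced homology below the top degree.
\end{proof}

\subsection{The construction}
\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{1. Three auxiliary spaces.}
Let $B=\RP^2\times T^2\times\RP^2$. Its cohomology has degree-one generators $\alpha$ from the first factor, $\mu,\nu$ from the torus, and $\beta$ from the last factor. Put $\kappa=\alpha\beta+\mu\nu$.

Let $B'$ be the product of the first two factors. From the last two factors form $(T^2\times\RP^2)/(T^2\times\mathrm{pt})$. It contains
\[
(T^2\times\RP^1)/(T^2\times\mathrm{pt})\simeq S^1\vee S^2\vee S^2\vee S^3 .
\]
Attach a $4$-cell along this $S^3$, and call the result $B''$. In degrees $1,2,3$ the cohomology of $B''$ has the bases $\{\beta\}$, $\{\mu\beta,\nu\beta,\beta^2\}$ and $\{\mu\beta^2,\nu\beta^2\}$. Up to homotopy, we take $B\to B'$ and $B\to B''$ to be simplicial maps of finite complexes.

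For $n=1,2,3$ the map $H^n(B')\oplus H^n(B'')\to H^n(B)$ is injective. Call its image $\mathcal H^n$. Modulo $\mathcal H^3$, the classes $\alpha\kappa$, $\mu\kappa$, $\nu\kappa$, $\beta\kappa$, $\Sq^1\kappa$ are
\[
\alpha^2\beta,\quad\alpha\mu\beta,\quad\alpha\nu\beta,\quad\alpha\beta^2+\mu\nu\beta,\quad\alpha^2\beta+\alpha\beta^2,
\]
and these form a basis of $H^3(B)/\mathcal H^3$. Thus multiplication by $\kappa$ is injective on $H^1(B)$, and
\begin{equation}\label{eq:B}
\begin{gathered}
H^1(B)=\mathcal H^1,\qquad H^2(B)=\mathcal H^2\oplus\langle\kappa\rangle,\\
H^3(B)=\mathcal H^3\oplus\kappa H^1(B)\oplus\langle\Sq^1\kappa\rangle .
\end{gathered}
\end{equation}

\smallskip\noindent\emph{2. The complex $N$.}
Let $\widetilde B\to B$ be the $G$-covering for which $x_1,\dots,x_4$ pull back to $\alpha,\beta,\mu,\nu$. Let $N=(A\boxtimes\widetilde B)/G$, on which $G$ still acts through $A$. It is Buchsbaum of length $4$. Its faces have the same stabilizers as the corresponding faces of $A$, and $N/G=K\boxtimes B$. It follows that faces of $N$ are determined by their vertices, so $N$ is a simplicial complex.

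By Lemma \ref{lem:thick} there is a $3$-connected map from $N$ to the $\RP^3$-bundle $(A\times\widetilde B)/G$ over $B$. In the Serre spectral sequence of this bundle, the generator $z\in H^1(\RP^3)$ transgresses to the pullback $\kappa$ of the extension class of Lemma \ref{lem:A}. So $z^2$ transgresses to $\Sq^1\kappa$. By \eqref{eq:B}, nothing of positive fibre degree survives in total degree $\le2$. Hence $N$ is connected, $H^1(N)=H^1(B)$, $H^2(N)=H^2(B)/\langle\kappa\rangle$, and the kernel of $H^3(B)\to H^3(N)$ is $\kappa H^1(B)\oplus\langle\Sq^1\kappa\rangle$. Therefore
\begin{equation}\label{eq:N}
H^n(B')\oplus H^n(B'')\to H^n(N)
\end{equation}
is bijective for $n=1,2$ and injective for $n=3$. In contrast, $H^2(N/G)=H^2(K\times B)=H^2(B)$, so
\begin{equation}\label{eq:NG}
H^2(B')\oplus H^2(B'')\to H^2(N/G)
\end{equation}
is not surjective.

\smallskip\noindent\emph{3. A Cohen--Macaulay complex containing $N$.}
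We use a variant of whiskering, compare \cite{BVT}. Let the vertex set of $M$ be the disjoint union of those of $N$ and $A$. A set is a face of $M$ if it maps injectively onto a face of $K$ and its vertices in $N$ form a face of $N$. Then $N$ is an induced subcomplex. The subcomplex induced on the vertices of $A$ is $M_0=K\langle Q\rangle$. Both $M_0$ and $M_0/G$ are Cohen--Macaulay, the latter by Proposition \ref{prop:shell}.

Filter $C(M;y)$ by the number of vertices in $N$. The associated graded complex has one summand for each face $w$ obtained from $y$ by adding vertices of $N$. This summand is isomorphic to $C(M_0;w_0)$, where $w_0\in M_0$ has the same image in $K$ as $w$. The faces $w$ and $w_0$ have the same stabilizer, so $C(M/G;Gy)$ is filtered in the same way by complexes $C(M_0/G;Gw_0)$. Thus $M$ and $M/G$ are Cohen--Macaulay of length $4$.

\smallskip\noindent\emph{4. Gluing.}
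Let $cM$ be the cone over $M$, and put $U'=cM\boxtimes B'$ and $U''=cM\boxtimes B''$. The group acts trivially on the apex and on $B'$ and $B''$. By Lemma \ref{lem:thick}, $U'$ is Buchsbaum of length $5$, and both $U'$ and $U'/G=c(M/G)\boxtimes B'$ have the cohomology of $B'$ in degrees $\le3$. The same holds for $U''$ and $B''$.

The graphs of the maps $N\to B\to B'$ and $N\to B\to B''$ embed $N$ equivariantly as an induced subcomplex of $U'$ and of $U''$. Define
\[
\Sigma:=U'\cup_NU''.
\]
The action on $\Sigma$ is translative. The vertex stabilizers of a face are those of a face of $A$, possibly together with $G$ itself. So $\eps=1$.

The link of a nonempty face outside $N$ is a link in $U'$ or $U''$. The link of a nonempty face of $N$ is the union of two Cohen--Macaulay complexes along a Cohen--Macaulay complex of codimension one. So $\Sigma$ is Buchsbaum. By \eqref{eq:N} and the Mayer--Vietoris sequence, $\widetilde H^n(\Sigma)=0$ for $n\le3$. Thus $\Sigma$ is Cohen--Macaulay. In the Mayer--Vietoris sequence of $\Sigma/G$, the nonzero cokernel of \eqref{eq:NG} embeds in $H^3(\Sigma/G)$.
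\end{proof}

\section{Semimatroids and geometric semilattices}\label{sec:semi}

We use the terminology of \cite{DR} and \cite[\S 8]{DD}. Let $\mathfrak S\colon G\circlearrowright\mathscr S$ be a translative $G$-semimatroid, with $G$ an arbitrary abelian group. Thus there are finitely many orbits of central sets, and no central set contains two elements of one orbit. Let $\IS$ and $\PS$ be the quotients of the poset $\mathcal I(\mathscr S)$ of independent sets and of the poset of flats. For a set $T$ of orbits of elements, $\mathfrak S[T]$ denotes the restriction to their union.

\begin{lem}\label{lem:semi}
There is a finite matroid complex $K$ with $\mathcal I(\mathscr S)\cong K\langle Q\rangle$ and $\IS\cong K_\Gamma$. In particular, the action on $\mathcal I(\mathscr S)$ is admissible.
\end{lem}
\begin{proof}
As $\mathcal I(\mathscr S)$ is a geometric semilattice, its elements satisfy the augmentation axiom. Let $I$ be independent, $s\in I$ and $gs\ne s$. Augment $\{gs\}$ from $I$ to an independent set of size $|I|$. By translativity this set avoids $s$, so it is $(I\setminus\{s\})\cup\{gs\}$. Thus $\mathcal I(\mathscr S)$ is the inflation of the complex $K$ whose faces are the sets of orbits met by independent sets. The augmentation axiom descends to $K$. Each $\Gamma_\tau$ is a set of orbits of independent sets, hence finite.
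\end{proof}

Write $\eps_{\mathfrak S}$ for the number $\eps$ of this action. By Lemma \ref{lem:D}, it is the least common multiple of the $\eps(\sigma)$ over the bases $\sigma$ of $K$.

\begin{thm}\label{thm:semi}
Let $\mathfrak S$ be a translative $G$-semimatroid with $G$ abelian. Then $\depth\IS=\depth\PS$ over every field, and both posets are Cohen--Macaulay in characteristic $0$. For a prime $p$ the following are equivalent.
\begin{itemize}
\item[(i)] $p\nmid\eps_{\mathfrak S}$.
\item[(ii)] Every $\mathcal I_{\mathfrak S[T]}$ is Cohen--Macaulay in characteristic $p$.
\item[(iii)] Every $\mathcal P_{\mathfrak S[T]}$ is Cohen--Macaulay in characteristic $p$.
\end{itemize}
Moreover, $\eps_{\mathfrak S}=1$ if and only if every $\mathcal I_{\mathfrak S[T]}$ is shellable. In that case $\PS$ is homotopy Cohen--Macaulay.
\end{thm}
\begin{proof}
As in \cite[\S 8]{DD}, closure induces a rank-preserving map $\IS\to\PS$. Its fibre over the orbit of a flat $F$ consists of the orbits of independent subsets of $F$. By translativity each of these has exactly one representative inside $F$. So the fibre is the independence complex of a finite matroid, which is shellable \cite{Bj}. Lemma \ref{lem:fibre} gives the equality of depths. The lower intervals of $\PS$ are geometric lattices, so (ii) and (iii) are equivalent.

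The map from $\mathcal I_{\mathfrak S[T]}$ to the restriction of $K$ to $T$ has a Cohen--Macaulay target, and its fibres are local models. By Theorem \ref{thm:local} and Lemma \ref{lem:fibre}, $\mathcal I_{\mathfrak S[T]}$ is Cohen--Macaulay in characteristic $0$, and in characteristic $p$ if (i) holds. If $T$ is a basis of $K$, then $\mathcal I_{\mathfrak S[T]}=\Loc(T)$. So (ii) implies (i), again by Theorem \ref{thm:local}. The claim on shellability follows in the same way from Proposition \ref{prop:shell}.

For the last assertion we use the homotopy version of Lemma \ref{lem:fibre}, see \cite{BWW} and \cite[\S 4.1]{DD}. It says that if the fibres and all $B_{>b}$ with $b\ne\hat0$ are connected through codimension one, then $\overline P$ has this property if and only if $\overline B$ does. Apply it to the maps induced on the posets $(\IS)_{\ge x}$, by downward induction on $|x|$.
\end{proof}

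\begin{ex}
The groups $\Gamma_\tau$, taken up to isomorphism, do not decide the Cohen--Macaulay property, even for refined actions. Choose three distinct planes in $\F_p^3$ and a surjection from $\Z^2$ onto each. The kernel $G$ of the resulting map $(\Z^2)^3\to\F_p^3$ acts on the join of three copies of $\Z^2$. This is a $2$-refined action on the semimatroid of three families of parallel planes in $\mathbb C^3$. The group $\Gamma_\tau$ is $0$, $\F_p$ or $\F_p^3$ for $|\tau|=1,2,3$, and the relation groups of the edges are the annihilators of the three chosen planes. So $\eps_{\mathfrak S}=1$ if these planes meet only in $0$, and $\eps_{\mathfrak S}=p$ if they share a line. The poset $\IS$ is shellable in the first case, and not Cohen--Macaulay in characteristic $p$ in the second.
\end{ex}

\section{Applications to arrangements}\label{sec:arr}

Let $\mathscr A$ be a toric or elliptic arrangement in $\mathbb G^d$, given by level sets of nonzero characters in $\Z^d$. Passing to connected components, we may assume that these characters $a_1,\dots,a_n$ are primitive. The lift of $\mathscr A$ to the universal cover defines a translative $G$-semimatroid $\mathfrak S$ with $G=(\Z^d)^k$, where $k=1$ in the toric and $k=2$ in the elliptic case. Then $\IS$ is the independence poset $\mathcal I(\mathscr A)$ and $\PS$ is the poset of layers $\mathcal C(\mathscr A)$ \cite[\S 9]{DD}.

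A hyperplane lying over the $i$-th hypersurface has stabilizer $(\ker a_i)^k$. Hence the relation group of a linearly independent set $\sigma$ is the $k$-th power of
\[
L^{\mathscr A}_\sigma:=\Bigl\{c\in(\Q/\Z)^\sigma\Bigm|\sum_{i\in\sigma}c_ia_i\in\Z^d\Bigr\}.
\]
Define $\eps_{\mathscr A}$ from these groups as in Definition \ref{df:adm}, so that $\eps_{\mathfrak S}=\eps_{\mathscr A}^k$. Theorem \ref{thm:semi} now reads as follows.

\begin{cor}\label{cor:arr}
The posets of layers of all subarrangements of $\mathscr A$ are Cohen--Macaulay in characteristic $p>0$ if and only if $p\nmid\eps_{\mathscr A}$. The same holds for their independence posets and for their Stanley--Reisner rings. If $\eps_{\mathscr A}=1$, then $\mathcal I(\mathscr A)$ is shellable and $\mathcal C(\mathscr A)$ is homotopy Cohen--Macaulay.
\end{cor}

\begin{ex}
The subgroups of a cyclic group form a distributive lattice. So $\eps_{\mathscr A}=1$ whenever all $L^{\mathscr A}_\sigma$ are cyclic, for instance if $\mathscr A$ is essential and all its nonzero maximal minors are squarefree. The toric arrangement with characters $(1,0,0)$, $(0,1,0)$, $(1,1,m)$ has $\eps_{\mathscr A}=1$, whereas $\delta=m^2$.
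\end{ex}

\begin{ex}\label{ex:PP}
The toric arrangement of \cite[\S 8]{PP} has characters $(1,0,0)$, $(1,5,0)$, $(1,0,5)$, $(3,5,5)$. The first three form a basis $\sigma$ with $|L_\sigma|=25$. Its three pairs have relation groups of order $5$, and these generate $L_\sigma$. So $\eps(\sigma)=5$, in agreement with the $5$-torsion found there.

Adding the character $(0,1,0)$ keeps $5\mid\eps_{\mathscr A}$. But now the stabilizers generate $\Z^3$, so the two-dimensional complex $\overline{\mathcal I(\mathscr A)}$ is simply connected by Armstrong's theorem. Its vertex links are quotients of connected graphs, so it is homotopy Cohen--Macaulay. Thus the reference to all subarrangements in Corollary \ref{cor:arr} is needed.
\end{ex}

\end{document}
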